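\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremp}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}_2}

\title{Bisecting Measures with Rectilinear Paths and Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kano conjectured that any $t$ measures in the plane can be bisected simultaneously by a path made of $t$ horizontal and vertical segments. We show that the conjecture is false for every $t\ge 4$, but asymptotically true: for measures of bounded support, $t+\sqrt{3t}$ segments always suffice, and $t$ segments suffice if $t\le 3$. We also solve the corresponding problem for rectilinear polygons, not necessarily connected. For $t\ge5$, the least number of corners with which any $t$ such measures can be bisected is exactly $t+3$ if $t$ is odd and $t+4$ if $t$ is even.
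\end{abstract}

\section{Introduction}

A basic problem about mass partitions is to decide how complicated a cut must be if it is to halve many measures at once. In the best cases, each degree of freedom of the cut pays for one measure. This happens for hyperplanes and algebraic hypersurfaces, by the ham sandwich theorem and its polynomial version \cite{ST42}, and it happens on the line.

\begin{theoremp}[Necklace theorem, Hobby and Rice 1965 \cite{HR65}]
For any $t$ absolutely continuous probability measures on $\rr$, some union of intervals with at most $t$ boundary points contains half of each measure.
\end{theoremp}

This paper concerns the planar analogue in which all cuts are horizontal or vertical. From now on, a \emph{measure} is an absolutely continuous probability measure with bounded support, and a set \emph{bisects} it if the set has measure $1/2$. A \emph{rectilinear path} is a polygonal curve whose segments are alternately horizontal and vertical, the first and the last being rays. A line is a path with one segment. The path may cross or retrace itself, and segments of length zero are allowed. It colours the plane like a chessboard: the colour changes whenever we cross the path, counting with multiplicity. The path \emph{bisects} a measure if its colour classes do.

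A path with $t$ segments makes $t-1$ turns and has $t$ degrees of freedom. This suggests the following statement; see \cite[Conjecture 4.3.3]{RS22}.

\begin{conjecture}[Kano]
Any $t$ measures in the plane can be bisected simultaneously by a rectilinear path with at most $t$ segments.
\end{conjecture}

The case $t=2$ is due to Uno, Kawano and Kano \cite{UKK09}. The closest earlier result for general $t$ is the following.

\begin{theoremp}[Karasev, Rold\'an-Pensado and Sober\'on 2016 \cite{KRS16}]
Kano's conjecture holds if horizontal segments may pass through infinity, leaving the plane on one side and returning on the other.
\end{theoremp}

This is really a theorem about the cylinder. It has a variant with some free directions \cite{BS18}, and its computational version is known as square-cut pizza sharing \cite{DFM}. Its authors asked whether the passages through infinity can be avoided \cite[Section 2]{KRS16}, and the question is recorded as open for all $t\ge3$ in \cite{RS22, ST23}.

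Let $s(t)$ be the least number such that any $t$ measures in the plane can be bisected simultaneously by a rectilinear path with at most $s(t)$ segments. The necklace theorem provides $t$ parallel lines, and joining them gives $s(t)\le 2t-1$. We know of no better general bound in the literature. In Sections \ref{sec-paths} and \ref{sec-negative} we decide Kano's conjecture for every $t$ and remove the factor $2$.

\begin{theorem}\label{thm-paths}
We have $s(t)=t$ for $t\le3$. For every $t\ge4$,
\[
t+1\le s(t)\le t+\sqrt{3t}.
\]
\end{theorem}

One can also cut along closed curves. A \emph{rectilinear polygon} is a finite union of axis-parallel rectangles; it may be disconnected and have holes. A point is a \emph{corner} of the polygon if an odd number of the four small quadrants around it lie in the polygon. Thus the boundary is a union of closed rectilinear curves, which may cross, and the corners are the points where these curves turn. Let $\kappa(t)$ be the least number such that any $t$ measures in the plane can be bisected simultaneously by a rectilinear polygon with at most $\kappa(t)$ corners. Here the necklace theorem gives $\kappa(t)\le 2t+2$. In Sections \ref{sec-polygons} and \ref{sec-negative} we find the exact value.

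\begin{theorem}\label{thm-polygons}
For every $t\ge5$,
\[
\kappa(t)=\begin{cases} t+3 & \text{if $t$ is odd,}\\ t+4 & \text{if $t$ is even.}\end{cases}
\]
The upper bound holds for all $t\ge1$.
\end{theorem}

Both upper bounds extend to measures of unbounded support if segments may lie at infinity, without passing through it; one simply identifies each axis with an open interval. They also hold in the discrete setting of \cite{UKK09}, as we show in Corollary \ref{cor-points}.

When each measure is concentrated near one point, the problem becomes that of covering points by a rectilinear curve with few turns, studied in \cite{SW01, BBDHV09}. Our counterexample to Kano's conjecture is an elementary example of this kind. The main work lies in the upper bounds, where the measures are arbitrary.

The proof in \cite{KRS16} parametrises a family of paths by a sphere. In the plane, the parameter space acquires a boundary each time a segment escapes to infinity. We therefore work with chains instead of spheres, and arrange for these boundaries to cancel.

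After scaling, we may assume that the measures $\mu_1,\dots,\mu_t$ are supported in $Q=[0,1]^2$. Let $G$ be the set of measurable subsets of $Q$ modulo null sets. It is a commutative topological group under symmetric difference $\oplus$, where the distance from $A$ to $B$ is the area of $A\oplus B$. Let $C_*$ be the singular chain complex of $G$. All chains in this paper have coefficients in $\ff$. We write $zc$ for the image of a chain $c$ under complementation $A\mapsto A\oplus Q$, and we say that a set \emph{occurs} in $c$ if it lies in the image of one of the simplices of $c$. Our only topological tool is the homological form of the Borsuk--Ulam theorem (see Walker \cite{Wal83}).

\begin{lemma}\label{lem-bu}
Let $c_n\in C_n$ for $0\le n\le t$. Suppose that $c_0$ is a single point and that
\begin{equation}\label{eq-bu}
\partial c_n=(1+z)c_{n-1}\qquad\text{for } 1\le n\le t.
\end{equation}
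Then some set that occurs in one of the $c_n$ bisects all of $\mu_1,\dots,\mu_t$.
\end{lemma}

\begin{proof}
The map $f(A)=(\mu_j(A)-\frac12)_{j=1}^t$ is continuous and changes sign under complementation. If the lemma fails, $f/|f|$ sends each $c_n$ to a chain in $S^{t-1}$. By \eqref{eq-bu}, its projection $\bar c_n$ to $\rr P^{t-1}$ is a cycle, and the connecting homomorphism of the transfer sequence
\[
0\to C_*(\rr P^{t-1})\to C_*(S^{t-1})\to C_*(\rr P^{t-1})\to0
\]
takes $[\bar c_n]$ to $[\bar c_{n-1}]$. This is impossible, since $[\bar c_t]=0$ and $[\bar c_0]\neq0$.
\end{proof}

Looking for homologically non-trivial families of simple cuts is a familiar idea in min-max theory \cite{Gut09}, and superposing colourings by symmetric difference underlies the chessboard results of \cite{KRS16, HK20}. What is new here is the construction of the chains $c_n$. All our sets will be symmetric differences of the rectangles
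\[
R(x,y)=[0,x]\times[0,y],\qquad (x,y)\in Q.
\]
Note that $R(1,1)=Q$, and that $R(x,y)$ is the zero element $\emptyset$ of $G$ when $xy=0$.

\section{Paths with few turns}\label{sec-paths}

In this section we build chains satisfying \eqref{eq-bu} by superposing several paths. Joining these into a single path costs about one segment for each of them, so we need their number to be small. This will follow from the fact that, modulo $2$, a family of paths superposed with itself vanishes.

We first recall the ring structure of $C_*$. The shuffle product of simplices \cite{EM53}, followed by the group operation of $G$, makes $C_*$ a commutative and associative graded $\ff$-algebra on which $\partial$ is a derivation. The unit is the point $\emptyset$. Complementation is multiplication by the point $Q$, which we therefore denote by $z$. We have $z^2=1$.

For a continuous map $\varphi:[0,1]^n\to G$, put
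\[
[\varphi]=\sum_{\sigma}\varphi\circ\Delta_\sigma\in C_n .
\]
Here $\sigma$ runs over the permutations of $\{1,\dots,n\}$, and $\Delta_\sigma$ is the affine simplex whose ordered vertices are obtained from the origin by changing the coordinates $\sigma(1),\dots,\sigma(n)$ to $1$, one at a time. We use three standard properties of these chains.
\begin{itemize}
\item[(a)] $\partial[\varphi]$ is the sum of the chains of the restrictions of $\varphi$ to the $2n$ facets of the cube.
\item[(b)] $[\varphi][\psi]$ is the chain of the map $(u,v)\mapsto\varphi(u)\oplus\psi(v)$.
\item[(c)] Permuting the variables of $\varphi$ does not change $[\varphi]$. If $\varphi$ is invariant under a permutation $\tau$ of order two, then $[\varphi]=0$, because the terms of $\sigma$ and $\tau\sigma$ cancel.
\end{itemize}
In particular, (b) and (c) give
\begin{equation}\label{eq-square}
[\varphi]^2=0\qquad\text{if } n\ge1.
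\end{equation}

Denote the lines $x=0$, $x=1$, $y=0$, $y=1$ by $W,E,S,N$, respectively, and call them \emph{sides}. A \emph{walk of length $n\ge0$} from a side $\alpha$ to a side $\beta$ is a sequence of lines $\alpha=\ell_0,\ell_1,\dots,\ell_{n+1}=\beta$ which meet $Q$ and are alternately horizontal and vertical. Writing $v_i=\ell_i\cap\ell_{i+1}$, we define the \emph{set} of the walk as
\[
R(v_0)\oplus R(v_1)\oplus\dots\oplus R(v_n)\in G.
\]
Reversing a walk does not change its set. A walk of length $i$ from $\alpha$ to $\gamma$ and a walk of length $j$ from $\gamma$ to $\beta$ can be concatenated into a walk of length $i+j+1$. Its set is the symmetric difference of their sets.

\begin{lemma}\label{lem-join}
\begin{itemize}
\item[(i)] If the set of a walk of length $n$ is not $\emptyset$ or $Q$, then it is the part in $Q$ of a colour class of a rectilinear path with $n$ segments.
\item[(ii)] Consider $k\ge1$ walks of total length $n$, each from $E$ to one of the other three sides. The symmetric difference of their sets is the set of a walk of length at most $n+k$. If $k\le2$, length $n+k-1$ suffices.
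\end{itemize}
\end{lemma}

\begin{proof}
(i) In the interior of $Q$, the boundary of $R(v_i)$ consists of the perpendiculars from $v_i$ to $W$ and to $S$. For $1\le i\le n$, the perpendiculars from $v_{i-1}$ and $v_i$ that lie on $\ell_i$ add up, modulo $2$, to the segment $v_{i-1}v_i$. The two remaining perpendiculars lie on sides. So in the interior of $Q$ the set has the same boundary modulo $2$ as the colour classes of the path $v_0v_1\cdots v_n$, once its end segments are prolonged to rays pointing out of $Q$.

(ii) Regard the walks as the edges of a multigraph on the four sides. Every edge contains $E$. If at most two vertices have odd degree, as happens when $k\le2$, there is an Euler trail. Concatenating along it gives a walk of length $n+k-1$. If all four degrees are odd, we first add the walk $(N,W)$, which has length $0$ and set $\emptyset$.
\end{proof}

Walks of length $n$ from $\alpha$ to $\beta$ exist when $n$ is odd and the sides are parallel or equal, or when $n$ is even and they are perpendicular. They are then parametrised by $[0,1]^n$, through the coordinates of $\ell_1,\dots,\ell_n$. Let $X^{\alpha\beta}_n\in C_n$ be the chain of the map that sends such a walk to its set, and let $X^{\alpha\beta}_n=0$ if there are no such walks. We collect these chains in the formal sums
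\[
X^{\alpha\beta}=\sum_{n\ge0}X_n^{\alpha\beta}\in\prod_{n\ge0}C_n .
\]
By (c), we have $X^{\alpha\beta}=X^{\beta\alpha}$. We abbreviate
\[
a=X^{EN},\quad b=X^{ES},\quad q=X^{EW},\quad a'=X^{WS},\quad b'=X^{WN},\quad p=X^{NS}.
\]
A subscript $n$ denotes the term of degree $n$. The series $p,q$ have only terms of odd degree, and the other four have only terms of even degree. Moreover, $a_0=z$ and $b_0=a'_0=b'_0=1$. Thus \eqref{eq-square} implies
\begin{equation}\label{eq-squares}
a^2=b^2=1,\qquad q^2=0.
\end{equation}

\begin{lemma}\label{lem-boundary}
We have
\[
\partial a=bp+qb',\qquad \partial b=ap+qa',\qquad \partial q=ab'+ba',\qquad \partial p=ab+a'b'.
\]
Consequently, the series $F=z(1+q)ab$ satisfies $F_0=1$ and $\partial F=F\,\partial q$.
\end{lemma}

\begin{proof}
On a facet of the parameter cube, one of the lines $\ell_1,\dots,\ell_n$ becomes a side $\gamma$, and the walk is the concatenation of two independent walks. By (a) and (b),
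\[
\partial X^{\alpha\beta}=\sum_\gamma X^{\alpha\gamma}X^{\gamma\beta}.
\]
For odd $n\ge3$, reversal of walks and (c) show that $X_n^{\alpha\alpha}=0$. The term $X_1^{\alpha\alpha}$ is the constant $1$-simplex at $\emptyset$. Hence $X^{\alpha\alpha}$ does not depend on $\alpha$. For $\alpha\ne\beta$ the terms $\gamma=\alpha$ and $\gamma=\beta$ therefore cancel, which leaves the four formulas.

Using \eqref{eq-squares}, we obtain
\[
\partial(ab)=(bp+qb')b+a(ap+qa')=q(bb'+aa')=q\,ab\,\partial q .
\]
Finally, $\partial\big((1+q)ab\big)=ab\,\partial q+(1+q)q\,ab\,\partial q=(1+q)ab\,\partial q$.
\end{proof}

Written degree by degree, the last identity says that
\begin{equation}\label{eq-F}
\partial F_n=(\partial q_1)F_{n-1}+(\partial q_3)F_{n-3}+(\partial q_5)F_{n-5}+\cdots,
\qquad\text{where } \partial q_1=1+z .
\end{equation}
The first term is the one required by \eqref{eq-bu}. We remove all the others by passing to suitable polynomials in the $F_n$.

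Let $\Lambda=\ff[w_1,w_2,\dots]/(w_1^2,w_2^2,\dots)$, graded by $\deg w_i=i$. For $j\ge1$, let $D_j$ be the derivation of $\Lambda$ with $D_jw_i=w_{i-j}$, where $w_0=1$ and $w_i=0$ for $i<0$.

\begin{lemma}\label{lem-algebra}
There are elements $g_n\in\Lambda$ of degree $n$, with $g_0=1$, such that for all $n\ge1$
\[
D_1g_n=g_{n-1},\qquad D_jg_n=0\quad\text{for every odd } j\ge3 .
\]
\end{lemma}

\begin{proof}
In characteristic $2$, commutators and squares of derivations are derivations. Checking on the generators, we see that the $D_j$ commute and that $D_j^2=D_{2j}$. For a partition $\lambda=(\lambda_1,\dots,\lambda_r)$ of $n$ into odd parts, put $D_\lambda=D_{\lambda_1}\cdots D_{\lambda_r}$. This is a linear functional on the part $\Lambda_n$ of degree $n$.

We claim that for every non-zero $g\in\Lambda_n$ some $D_\lambda g$ is non-zero. This is clear for $n=0$. Otherwise, let $w_m$ be the variable of largest index in $g$, and write $g=w_mg'+g''$, where $g'\neq0$ and $g''$ involve only smaller indices. Then $D_mg=g'$. Since $D_m$ is a power of some $D_j$ with $j$ odd, the claim follows by induction.

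The dimension of $\Lambda_n$ is the number of partitions of $n$ into distinct parts. By Euler's theorem, this equals the number of partitions of $n$ into odd parts. So the $D_\lambda$ form a basis of the dual of $\Lambda_n$. Let $g_n$ be the element on which $D_1^n$ equals $1$ and every other $D_\lambda$ vanishes. The required identities hold because their two sides agree under all the functionals $D_\lambda$ of the appropriate degree.
\end{proof}

For example, $g_1=w_1$, $g_2=w_2$, $g_3=w_1w_2$ and $g_4=w_4+w_1w_3$.

\begin{theorem}\label{thm-upper-path}
Any $t$ measures in the plane can be bisected simultaneously by a rectilinear path with at most $t+\sqrt{3t}$ segments.
\end{theorem}

\begin{proof}
By \eqref{eq-squares} we have $F^2=1$, so $F_n^2=0$ for $n\ge1$. Hence there is a graded algebra homomorphism $\Phi:\Lambda\to C_*$ with $\Phi(w_n)=F_n$. By \eqref{eq-F} and the Leibniz rule,
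\[
\partial\Phi(g)=\sum_{j\text{ odd}}(\partial q_j)\,\Phi(D_jg)\qquad\text{for all } g\in\Lambda .
\]
Therefore the chains $c_n=\Phi(g_n)$ satisfy $c_0=1$ and \eqref{eq-bu}. By Lemma \ref{lem-bu}, a set $A$ that bisects all the measures occurs in $c_n$ for some $n\le t$. Clearly $A\ne\emptyset,Q$, so $n\ge1$.

The chain $c_n$ is a polynomial in $z$ and the terms of positive degree of $a$, $b$ and $q$. By \eqref{eq-square}, it is a sum of monomials
\[
z^\varepsilon\prod_{i\in I}a_i\prod_{j\in J}b_j\prod_{l\in K}q_l
\]
of degree $n$ with no repeated factors. Here $I$ and $J$ are sets of positive even integers, and $K$ is a set of positive odd integers. The set $A$ occurs in one of these monomials. By (b), either $A$ or its complement is the symmetric difference of the sets of $k=|I|+|J|+|K|$ walks that start at $E$ and have total length $n$.

The sum of $m$ distinct positive integers of the same parity is at least $m^2$. Thus
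\[
t\ge n\ge |I|^2+|J|^2+|K|^2\ge k^2/3 .
\]
Lemma \ref{lem-join} now gives a bisecting path with at most $n+k\le t+\sqrt{3t}$ segments.
\end{proof}

For $n\le2$ the monomials above have $k\le1$, and for $n\le4$ they have $k\le2$. The proof therefore also shows that $s(t)\le t$ for $t\le2$ and that $s(4)\le5$. For three measures we need a different choice of $c_3$.

\begin{theorem}\label{thm-three}
Any three measures in the plane can be bisected simultaneously by a rectilinear path with at most three segments.
\end{theorem}

\begin{proof}
The horizontal and vertical lines through a point $(x,y)\in Q$ cut $Q$ into four rectangles. As functions of $(x,y)$, the north-east, south-east, south-west and north-west rectangles have the chains $za_2$, $b_2$, $a'_2$ and $b'_2$, respectively. We keep the chains $c_0$, $c_1$ and $c_2=F_2=za_2+b_2$ of the previous proof.

On the prism $0\le u\le v\le1$, $0\le y\le1$, consider the two maps with values $[u,v]\times[0,y]$ and $[u,v]\times[y,1]$. Triangulate the prism by the three simplices $\Delta_\sigma$ it contains, and let $h$ be the sum of the two resulting chains. In $\partial h$, the two faces $u=v$ cancel, and the face $y=0$ of each map cancels the face $y=1$ of the other. The faces $u=0$ and $v=1$ give
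\[
\partial h=za_2+b_2+a'_2+b'_2 .
\]
By Lemma \ref{lem-boundary}, $\partial p_3=a_2+zb_2+a'_2+b'_2$. Hence $\partial(p_3+h)=(1+z)c_2$, and we may apply Lemma \ref{lem-bu} with $c_3=p_3+h$. The sets that occur in $h$ are cut out of $Q$ by U-shaped paths with three segments. The others are, up to complement, sets of walks of length at most three.
\end{proof}

\section{Polygons with few corners}\label{sec-polygons}

For polygons we can bring the error down to a constant. We describe a polygon by its set of corners, and construct the chains $c_n$ by adding one corner at a time inside contractible configuration spaces.

Let $V(A)$ be the set of corners of a rectilinear polygon $A$. From the definition, $V(A\oplus B)=V(A)\oplus V(B)$. Images of finite sets will always be taken modulo $2$, so the image of $P$ under a map $f$ is $\bigoplus_{v\in P}\{f(v)\}$. For a finite set $P\subset Q$, let $P_x,P_y\subset[0,1]$ be its images under the two coordinate projections, and put $R(P)=\bigoplus_{v\in P}R(v)$. Since
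\[
V(R(x,y))=\{(x,y)\}\oplus\{(x,0)\}\oplus\{(0,y)\}\oplus\{(0,0)\},
\]
we have
\begin{equation}\label{eq-corners}
V(R(P))=P\qquad\text{whenever } P_x=P_y=\emptyset .
\end{equation}

Let $\Pi_m$ be the space of sets $P\subset Q$ with $|P|\le m$ and $|P|\equiv m\pmod 2$. We give it the quotient topology from $Q^m$, under $(v_1,\dots,v_m)\mapsto\{v_1\}\oplus\dots\oplus\{v_m\}$. The map $R:\Pi_m\to G$ is continuous, and a homotopy of self-maps of $Q$ induces a homotopy of self-maps of $\Pi_m$.

A \emph{type of level $m$} is a pair $\tau=(\xi,\eta)$ of subsets of $\{0,1\}$ with $|\xi|\equiv m$ and $|\eta|\equiv m+1 \pmod 2$. There are four types of each level. For each of them we define
\[
K_m^\tau=\big\{(P,r)\in\Pi_m\times[0,1]\ :\ P_x=\xi,\ \ P_y=\eta\oplus\{r\}\big\}.
\]
The extra parameter $r$ is the key to the construction. It makes $|\xi|+|\eta|$ odd, so that one of $\xi$ and $\eta$ is a single point. We can then push everything towards the corresponding side of $Q$.

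\begin{lemma}\label{lem-contractible}
For $m\ge2$ and every type $\tau$ of level $m$, the space $K_m^\tau$ is non-empty and contractible.
\end{lemma}

\begin{proof}
Suppose that $m$ is even, so $\eta=\{j\}$. Apply the homotopy $y\mapsto(1-\theta)y+\theta j$, for $0\le\theta\le1$, to $r$ and to the second coordinates of the points of $P$. It fixes $j$, so it preserves the conditions defining $K_m^\tau$. It ends at the point $(\xi\times\{j\},j)$, which lies in $K_m^\tau$ because $m\ge2$.

Suppose that $m$ is odd, so $\xi=\{i\}$. Apply $x\mapsto(1-\theta)x+\theta i$ to the first coordinates of the points of $P$. Again the conditions are preserved, and $(P,r)$ ends at
\[
\gamma(r)=\big(\{i\}\times(\eta\oplus\{r\}),\,r\big).
\]
Since $m\ge3$, this formula defines a continuous map $\gamma:[0,1]\to K_m^\tau$. So the identity is homotopic to a map that factors through an interval.
\end{proof}

For a vertex $v=(i,j)$ of $Q$ and a type $\tau=(\xi,\eta)$, write $\tau+v=(\xi\oplus\{i\},\eta\oplus\{j\})$, and define
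\[
L_v:K_m^\tau\to K_{m+1}^{\tau+v},\qquad L_v(P,r)=(P\oplus\{v\},r).
\]
As $v$ runs over the four vertices, $\tau+v$ runs over the four types of the next level. The maps $L_v$ commute, and each $L_v^2$ is the inclusion $K_m^\tau\subset K_{m+2}^\tau$. Let $M_m$ be the direct sum of the singular chain complexes of the four spaces $K_m^\tau$. Then the chain map $L=\sum_v(L_v)_*:M_m\to M_{m+1}$ satisfies
\[
L^2=\sum_v (L_v)_*^2=0 .
\]

\begin{lemma}\label{lem-chains}
There are chains $c_n\in C_n$, for $n\ge0$, such that $c_0$ is a point, \eqref{eq-bu} holds, and every set that occurs in $c_n$ is of the form $R(P)$ with $(P,r)\in K_{n+1}^\tau$ for some $r$ and $\tau$.
\end{lemma}

\begin{proof}
We first find $n$-chains $e_n\in M_{n+1}$ with $\partial e_n=Le_{n-1}$ for $n\ge1$. Let $e_0$ be the sum of the point $(\{(0,0)\},0)$, of type $(\{0\},\emptyset)$, and the point $(\{(1,0)\},0)$, of type $(\{1\},\emptyset)$. The component of $Le_0$ in each $K_2^\tau$ is a sum of two points. By Lemma \ref{lem-contractible}, $Le_0$ is a boundary $\partial e_1$. For $n\ge2$ we have $\partial Le_{n-1}=L^2e_{n-2}=0$. So $Le_{n-1}$ is a cycle of positive dimension, and the same lemma gives $e_n$.

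Write $e_n^\tau$ for the component of $e_n$ of type $\tau$, and let $u_n^\tau\in C_n$ be its image under $(P,r)\mapsto R(P)$. Put $\omega=(1,1)$. The map $L_\omega$ replaces $R(P)$ by its complement, and the other three maps $L_v$ leave $R(P)$ unchanged. Therefore
\begin{equation}\label{eq-u}
\partial u_n^\tau=\sum_\sigma u_{n-1}^\sigma+(1+z)\,u_{n-1}^{\tau+\omega},
\end{equation}
where $\sigma$ runs over all four types of level $n$.

Let $T_0$ consist of the two types $(\{0\},\emptyset)$ and $(\{0\},\{0,1\})$, and let $T_n=T_{n-1}+\omega$. Put $c_n=\sum_{\tau\in T_n}u_n^\tau$. Then $c_0$ is a single point. When we add \eqref{eq-u} over the two types in $T_n$, the sums over $\sigma$ cancel, and we are left with \eqref{eq-bu}.
\end{proof}

\begin{theorem}\label{thm-upper-polygon}
If $t$ is odd, any $t$ measures in the plane can be bisected simultaneously by a rectilinear polygon with at most $t+3$ corners. If $t$ is even, $t+4$ corners suffice.
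\end{theorem}

\begin{proof}
The even case follows from the odd one by repeating a measure, so let $t$ be odd. By Lemmas \ref{lem-bu} and \ref{lem-chains}, there is a pair $(P,r)\in K_{n+1}^\tau$ with $n\le t$ such that $R(P)$ bisects all the measures. Applying $L_{(0,0)}$ does not change $R(P)$, so we may assume that $n=t$.

As $t+1$ is even, the type $\tau=(\xi,\eta)$ has $\eta=\{j\}$ and $\xi\oplus\{0\}=\{i\}$ for some $i,j\in\{0,1\}$. The set
\[
P'=P\oplus\{(0,r)\}\oplus\{(i,j)\}
\]
has at most $t+3$ points and satisfies $P'_x=P'_y=\emptyset$. By \eqref{eq-corners}, it is the set of corners of $R(P')$. This polygon is either $R(P)$ or its complement in $Q$, so it bisects all the measures.
\end{proof}

\begin{corollary}\label{cor-points}
Consider $t$ disjoint finite sets in the plane, each of even size, such that no two of their points lie on a common horizontal or vertical line. There is a rectilinear path with at most $t+\sqrt{3t}$ segments that avoids the points and has half of each set in each colour class. There is also a rectilinear polygon with at most $t+4$ corners whose boundary avoids the points and which contains half of each set.
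\end{corollary}

\begin{proof}
Replace the points by small congruent squares with disjoint projections on both axes, and bisect the $t$ resulting uniform measures by a set $A$ as in Theorem \ref{thm-upper-path} or \ref{thm-upper-polygon}. For each of the $t$ sets, the fractions of its squares covered by $A$ add up to an integer. We can thus round the fractions lying strictly between $0$ and $1$ to $0$ or $1$ without changing this sum. In every square choose a point off the cut, which lies in $A$ exactly when the rounded fraction is $1$. A map $(x,y)\mapsto(h_1(x),h_2(y))$, with $h_1,h_2$ increasing homeomorphisms of $\rr$, takes the chosen points to the original ones. It takes the cut to the one we want.
\end{proof}

\section{Negative results}\label{sec-negative}

We now prove the lower bounds. For $n\ge4$, let $U_1,\dots,U_n$ be the open axis-parallel squares of side $1/2$ centred at
\[
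(1,1),\ (2,3),\ (3,2),\ (4,4),\ (5,5),\ \dots,\ (n,n).
\]
A horizontal or vertical line meets at most one of them. Call a sequence of distinct squares \emph{alternating} if each square with two neighbours in the sequence lies between them in one coordinate, and this coordinate alternates between $x$ and $y$ along the sequence. We use the same word for cyclic sequences of even length at least $4$. If consecutive segments of a rectilinear curve each meet a different square, these squares form an alternating sequence. Indeed, the ends of each inner segment lie on the lines of the two adjacent segments.

\begin{lemma}\label{lem-alternating}
No alternating sequence contains all of $U_1,\dots,U_n$. No cyclic alternating sequence can be formed from any of these squares.
\end{lemma}

\begin{proof}
To each step from one square to the next, assign the pair of signs of the changes in $x$ and $y$. A step with two neighbouring steps has the same first sign as one of them and the same second sign as the other. Call a step \emph{mixed} if its two signs differ. Only a step between $U_2$ and $U_3$ is mixed, so there is at most one. Consecutive unmixed steps have equal signs, and a mixed step cannot lie between two unmixed steps with equal signs.

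In a cyclic sequence the unmixed steps are consecutive, so they all have the same signs and there is no mixed step. Then $x$ is strictly monotone around the cycle, which is absurd.

In a sequence containing all the squares, $U_1$ and $U_n$ must be the ends, since they are extreme in both coordinates. Say that $U_1$ comes first. The first and last steps are $(+,+)$, hence so are all the unmixed steps, and again there is no mixed step. So both coordinates increase along the sequence. This is impossible, as it contains $U_2$ and $U_3$.
\end{proof}

\begin{claim}\label{claim-path}
For every $t\ge4$ there are $t$ measures that no rectilinear path with at most $t$ segments bisects simultaneously.
\end{claim}

\begin{proof}
Take $n=t$ and the uniform measures on $U_1,\dots,U_t$. A bisecting path meets every square, and each of its segments meets at most one. If there are at most $t$ segments, they correspond bijectively to the squares. This contradicts Lemma \ref{lem-alternating}.
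\end{proof}

The argument uses only that the path meets every square. So the conjecture fails even if the regions of the complement of the path may be distributed arbitrarily. For any $t$, squares with disjoint projections show that $s(t)\ge t$. Together with the results of Section \ref{sec-paths}, this proves Theorem \ref{thm-paths}, and also shows that $s(4)=5$.

For polygons we use one measure that is not concentrated near a point.

\begin{claim}\label{claim-polygon}
For every $t\ge5$ there are $t$ measures such that every rectilinear polygon bisecting all of them has at least $t+3$ corners.
\end{claim}

\begin{proof}
Let $n=t-1$. Take the uniform measures on $U_1,\dots,U_n$, and the uniform measure $\nu$ on $J\times J$, where $J=[-1,0]\cup[n+1,n+2]$. Suppose that the polygon $A$ bisects them all.

Choose $x_0,y_0\in[-1,0]$ and $x_1,y_1\in[n+1,n+2]$ independently and uniformly, and let $B=[x_0,x_1]\times[y_0,y_1]$. The expected number of vertices of $B$ in the interior of $A$ is $4\nu(A)=2$. Fix a rectangle $B$ with at least two such vertices. They are corners of the polygon $A'=A\cap B$.

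The set $V(A')$ is the image modulo $2$ of $V(A)$ under the nearest-point map onto $B$. Indeed, this is clear when $A$ is a rectangle, and both sides are additive under $\oplus$. So $A'$ has no more corners than $A$.

Call the maximal segments in the boundary of $A'$ its \emph{edges}. Every edge ends at two corners, and every corner is an end of one horizontal and one vertical edge. Hence the edges form closed curves, and there are as many edges as corners. Each square $U_i$ is met by an edge, and each edge meets at most one square. The two vertices of $B$ found above are ends of at least three edges, which lie on the boundary of $B$ and meet no square.

Suppose that there are at most $n+3$ edges. Then those two vertices are ends of exactly three edges, which are consecutive on one of the closed curves, and the remaining $n$ edges correspond bijectively to the squares. Any other closed curve would give a cyclic alternating sequence, so there is none. Deleting the three edges then leaves an alternating sequence of all $n$ squares, contrary to Lemma \ref{lem-alternating}. Thus $A$ has at least $n+4=t+3$ corners.
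\end{proof}

The number of corners of a rectilinear polygon is even, so Claim \ref{claim-polygon} and Theorem \ref{thm-upper-polygon} prove Theorem \ref{thm-polygons}.

We have not determined the second-order term for paths. The boundary of the polygon in Theorem \ref{thm-upper-polygon} may consist of many closed curves, and joining them costs additional segments.

\begin{question}
Is $s(t)-t$ bounded? If not, is it of order $\sqrt t$?
\end{question}

Finally, \cite{KRS16} asks for a version of the polynomial ham sandwich theorem with fixed directions in higher dimensions. One candidate for the role of the number of monomials is the number of corners. A corner of a finite union of axis-parallel boxes in $\rr^d$ is a point at which an odd number of the $2^d$ small orthants lie in the set. Define $\kappa_d(t)$ in the same way as $\kappa(t)$.

\begin{claim}
For $d\ge2$ and $m=\lfloor (d-1)/2\rfloor$, we have
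\[
\binom{d-1}{m}\,t\le\kappa_d(t)\le2^{d-2}(t+4).
\]
In particular, $2t\le\kappa_3(t)\le2t+8$.
\end{claim}

\begin{proof}
For the upper bound, project the measures to a coordinate plane, apply Theorem \ref{thm-upper-polygon}, and multiply the polygon by a large $(d-2)$-dimensional box.

For the lower bound, take the uniform measures on $t$ disjoint small cubes centred on the main diagonal, and let $A$ bisect them. A generic point lies in $A$ if and only if any one of the orthants with apex at that point contains an odd number of corners. This holds for a box, and hence for $A$ by additivity. In each cube choose a generic point $u$ of a facet of $A$, say orthogonal to the $i$-th axis. Compare two points close to $u$ on opposite sides of the facet. We find that for each $m$-element set $I\subset\{1,\dots,d\}\setminus\{i\}$ there is a corner $v$ with $v_i=u_i$ and $\{l: v_l<u_l\}=I$.

If $u'$ is the point chosen in a later cube, then $v_l<u'_l$ for at least $m+1$ indices $l$. So $v$ is not one of the corners obtained from $u'$, and the $\binom{d-1}{m}t$ corners we have found are distinct.
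\end{proof}

\begin{question}
Is $\kappa_d(t)=2^{d-2}t+O_d(1)$ for every $d$?
\end{question}

\begin{thebibliography}{BBDHV09}

\bibitem[BBDHV09]{BBDHV09}
S.~Bereg, P.~Bose, A.~Dumitrescu, F.~Hurtado and P.~Valtr, \emph{Traversing a set of points with a minimum number of turns}, Discrete Comput. Geom. \textbf{41} (2009), 513--532.

\bibitem[BS18]{BS18}
P.~V.~M. Blagojevi\'c and P.~Sober\'on, \emph{Thieves can make sandwiches}, Bull. Lond. Math. Soc. \textbf{50} (2018), 108--123.

\bibitem[DFM20]{DFM}
A.~Deligkas, J.~Fearnley and T.~Melissourgos, \emph{Pizza sharing is PPA-hard}, arXiv:2012.14236.

\bibitem[EM53]{EM53}
S.~Eilenberg and S.~Mac Lane, \emph{On the groups $H(\Pi,n)$, I}, Ann. of Math. \textbf{58} (1953), 55--106.

\bibitem[Gut09]{Gut09}
L.~Guth, \emph{Minimax problems related to cup powers and Steenrod squares}, Geom. Funct. Anal. \textbf{18} (2009), 1917--1987.

\bibitem[HK20]{HK20}
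A.~Hubard and R.~Karasev, \emph{Bisecting measures with hyperplane arrangements}, Math. Proc. Cambridge Philos. Soc. \textbf{169} (2020), 639--647.

\bibitem[HR65]{HR65}
C.~R. Hobby and J.~R. Rice, \emph{A moment problem in $L_1$ approximation}, Proc. Amer. Math. Soc. \textbf{16} (1965), 665--670.

\bibitem[KRS16]{KRS16}
R.~N. Karasev, E.~Rold\'an-Pensado and P.~Sober\'on, \emph{Measure partitions using hyperplanes with fixed directions}, Israel J. Math. \textbf{212} (2016), 705--728; arXiv:1408.4830.

\bibitem[RS22]{RS22}
E.~Rold\'an-Pensado and P.~Sober\'on, \emph{A survey of mass partitions}, Bull. Amer. Math. Soc. \textbf{59} (2022), 227--267; arXiv:2010.00478.

\bibitem[ST23]{ST23}
P.~Sober\'on and Y.~Takahashi, \emph{Lifting methods in mass partition problems}, Int. Math. Res. Not. (2023); arXiv:2109.03749.

\bibitem[ST42]{ST42}
A.~H. Stone and J.~W. Tukey, \emph{Generalized ``sandwich'' theorems}, Duke Math. J. \textbf{9} (1942), 356--359.

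\bibitem[SW01]{SW01}
C.~Stein and D.~P. Wagner, \emph{Approximation algorithms for the minimum bends traveling salesman problem}, Integer Programming and Combinatorial Optimization, Lecture Notes in Comput. Sci. 2081, Springer, 2001.

\bibitem[UKK09]{UKK09}
M.~Uno, T.~Kawano and M.~Kano, \emph{Bisections of two sets of points in the plane lattice}, IEICE Trans. Fundamentals \textbf{E92-A} (2009), 502--507.

\bibitem[Wal83]{Wal83}
J.~W. Walker, \emph{A homology version of the Borsuk--Ulam theorem}, Amer. Math. Monthly \textbf{90} (1983), 466--468.

\end{thebibliography}

\end{document}
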